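\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Xc}{\mathcal{X}}

\begin{document}

\title{A Short Proof of the Rate Bound for\\ Segmented Edit Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns channels that make at most one insertion or deletion in each length-$b$ segment of the input and do not mark the segments in the output. Abroshan, Venkataramanan and Guill\'en i F\`abregas bounded the rate of every zero-error code for these channels by separating typical from atypical codewords. We prove their theorem by a single weighted count, which covers the deletion, insertion and insertion-deletion models together. The weight is a product, over the segments, of the weights that Kulkarni and Kiyavash used for one deletion. The proof is self-contained, and its only calculation is one use of the binomial theorem. It also gives a stronger conclusion: a $q$-ary zero-error code with $k$ segments has at most $\bigl(\frac{q^b-q}{(q-1)(b-1)}\bigr)^k$ codewords.
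\end{abstract}

\section{Introduction}

We study how large a zero-error code for a \emph{segmented} edit channel can be. In this model, due to Liu and Mitzenmacher \cite{LM}, the input consists of $k$ segments of $b$ symbols from an alphabet of size $q$. The channel may make one edit in each segment, and the receiver sees only the concatenation of the results. There are three versions of the channel. We illustrate them with $q=2$, $b=3$ and the two inputs $X=010\,110$ and $X'=100\,101$.

1) \emph{Segmented Deletion Channel}: All edits are deletions. Removing the underlined bits makes the two inputs indistinguishable:
\begin{equation}
X=\underline{0}10\;11\underline{0}\ \longrightarrow\ 1011\ \longleftarrow\ 10\underline{0}\;1\underline{0}1=X'.
\label{eq:exdel}
\end{equation}

2) \emph{Segmented Insertion Channel}: All edits are insertions. The same inputs are confused if each of them gains the bits that the other lost in \eqref{eq:exdel}:
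\begin{equation}
X\ \longrightarrow\ 010\underline{0}\,1\underline{0}10\;=\;\underline{0}100\,101\underline{0}\ \longleftarrow\ X'.
\end{equation}

3) \emph{Segmented Insertion-Deletion Channel}: Each edit may be of either type, so both of these collisions can occur.

Abroshan, Venkataramanan and Guill\'en i F\`abregas \cite[Theorem 1]{AVG} showed that, in all three models, a zero-error code has rate
\begin{equation}
R\le \log_2 q-\frac1b\log_2 b-\frac1b\log_2(q-1)+\frac1b+\frac{\log_2(2q)}{kb}+O\!\left(\frac{\ln b}{b^{4/3}}\right),
\label{eq:old}
\end{equation}
where $q$ is fixed, $b$ grows and $k$ is arbitrary. This theorem certifies that the codes constructed in \cite{AVG} have rates within $O(1/b)$ of the optimum.

We give a short proof of \eqref{eq:old}. In fact, for all $q\ge2$, $b\ge2$ and $k\ge1$, we obtain
\begin{equation}
R\le \log_2 q-\frac1b\log_2 b-\frac1b\log_2(q-1)+\frac1b\log_2\frac{b}{b-1}.
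\label{eq:new}
\end{equation}
Since $b/(b-1)\le2$, this implies \eqref{eq:old} even with the last two terms of \eqref{eq:old} removed.

\subsection{Comparison with previous work}

\emph{Proof technique}: The proof in \cite{AVG} follows Tenengolts \cite{Ten}. It classifies codewords by how many of their segments have more than a threshold number of runs. Typical codewords are bounded by sphere packing, with the deletions confined to non-adjacent runs so that the outputs remain distinct after concatenation. Atypical codewords are bounded by a Chernoff estimate. The bounds are summed over the classes, three parameters are chosen to balance the two sums, and the result is expanded asymptotically.

Two changes make all of these steps unnecessary. We pack $k$-tuples of shortened segments instead of channel outputs, so that neighbouring segments do not interact. We also weight the tuples, so that codewords with few runs need no separate treatment. The count then factors exactly over the segments.

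\emph{Origin of the ideas}: The weight, which is the reciprocal of the number of runs, and the evaluation of its total are due to Kulkarni and Kiyavash \cite{KK}. They proved the case $k=1$ of Theorem~\ref{thm:main} below, in the language of linear programming. Cullina and Kiyavash \cite{CK2} showed that weights of this kind are always at least as effective as thresholds on the sphere size. The conclusion of \cite{AVG} suggests the technique of \cite{KK} as a route to tighter non-asymptotic bounds, but does not carry this out.

Multiplying weights across channel uses is the principle behind Shannon's fractional packing bound on zero-error capacity \cite{Sha}. The passage from a common subsequence to a common supersequence is Levenshtein's \cite{Lev}. Our contribution is to combine these ideas into one proof for the three segmented channels. Every fact that the proof uses is proved below.

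\emph{Insertions}: The argument in \cite{AVG} is written out for deletions, and the insertion case is described as similar. That case needs some care. A segment has $(q-1)b+q$ supersequences of length $b+1$ (see, e.g., \cite[Sec.~II]{KK}). Directly packing the outputs of length $k(b+1)$ therefore gives no better bound on the code size than $\bigl(q^{b+1}/((q-1)b+q)\bigr)^k$. This puts $(\log_2 q)/b$ in place of the term $1/b$ in \eqref{eq:old}, which is too weak when $q\ge3$ and $k$ is large. The same loss is familiar for unsegmented channels \cite{CK1}. We avoid it by packing shortened segments even when the channel only inserts.

\emph{Other work on segmented channels}: Wang, Duman and Aktas \cite{WDA} used side information to bound the capacity of a probabilistic segmented deletion channel. Later zero-error constructions include those of Jiao et al.\ \cite{Jiao} and of Li, He and Tang \cite{LHT}. To our knowledge, \cite{Jiao} also gives upper bounds for codes that are decoded segment by segment; we have not examined its proofs. The bounds \eqref{eq:old} and \eqref{eq:new} place no restriction on the code or the decoder.

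\subsection{Organization of the paper}

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:bound} states the theorem and contains its entire proof.

\section{Channel Model and Preliminaries}\label{sec:model}

Let $q\ge2$, $b\ge2$ and $k\ge1$ be integers, and let $\Xc=\{0,\dots,q-1\}$. We write an input $X\in\Xc^{kb}$ as $X=S_1\cdots S_k$, with segments $S_i\in\Xc^b$. An output is a concatenation $Y_1\cdots Y_k$ in which each $Y_i$ either equals $S_i$ or arises from $S_i$ by one permitted edit. Depending on the model, the permitted edits are deletions, insertions, or both. As in \cite{AVG}, a symbol may be inserted at any place in a segment, including its two ends.

A code $\Cc\subseteq\Xc^{kb}$ is \emph{zero-error} if no two distinct codewords have a common output. Its rate is $R=\frac1{kb}\log_2|\Cc|$.

A \emph{run} of a sequence $S$ is a maximal block of consecutive equal symbols. We write $r(S)$ for the number of runs of $S$, and $\Dc_1(S)$ for the set of sequences that arise from $S$ by deleting exactly one symbol.

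\section{Upper Bound on Rate}\label{sec:bound}

\begin{theorem}\label{thm:main}
Let $q\ge2$, $b\ge2$ and $k\ge1$. If $\Cc\subseteq\Xc^{kb}$ is zero-error for any one of the three segmented edit channels, then
\begin{equation}
|\Cc|\le\left(\frac{q^b-q}{(q-1)(b-1)}\right)^{k}.
\label{eq:size}
\end{equation}
Consequently its rate satisfies \eqref{eq:new}, and hence \eqref{eq:old}.
\end{theorem}

\emph{Remarks}:
\begin{enumerate}
\item The last term of \eqref{eq:new} is $O(b^{-2})$, uniformly in $q$ and $k$. For large $b$, the theorem thus improves on \eqref{eq:old} by at least $1-o(1)$ bits per segment.

\item For $q=2$ and $k=1$, the largest Varshamov-Tenengolts code is zero-error and has at least $2^b/(b+1)$ codewords \cite{Lev}. No binary rate bound that is independent of $k$ can therefore improve on \eqref{eq:new} by more than $O(b^{-2})$.
\end{enumerate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
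Give each tuple $(T_1,\dots,T_k)\in(\Xc^{b-1})^k$ the weight $\prod_{i=1}^k 1/r(T_i)$, and let the weight of a set of tuples be the sum of their weights. To each codeword $X=S_1\cdots S_k$, attach the box
\[
\Bc(X)=\Dc_1(S_1)\times\cdots\times\Dc_1(S_k)\subseteq(\Xc^{b-1})^k.
\]
We show that the boxes are disjoint and that each has weight at least $1$. The number of codewords is then at most the weight of the whole space, which we compute.

\emph{1) The boxes are disjoint.} Suppose that $(T_1,\dots,T_k)$ lies in the boxes of the codewords $X=S_1\cdots S_k$ and $X'=S'_1\cdots S'_k$. If the channel permits deletions, then $T_1\cdots T_k$ is a common output of $X$ and $X'$. Otherwise the channel permits insertions. Each of $S_i$ and $S'_i$ is $T_i$ with one symbol inserted, so we can write
\[
T_i=UVW,\qquad \{S_i,S'_i\}=\{UaVW,\ UVcW\},
\]
with symbols $a,c$ and possibly empty sequences $U,V,W$. The sequence $Y_i=UaVcW$ arises from each of $S_i$ and $S'_i$ by one insertion, so $Y_1\cdots Y_k$ is a common output. In either case, the zero-error property gives $X=X'$.

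\emph{2) Each box has weight at least $1$.} Let $S=s_1\cdots s_b$. Deleting $s_j$ and deleting $s_l$, where $j<l$, give the same sequence only if $s_j=s_{j+1}=\dots=s_l$. Different runs therefore give different elements of $\Dc_1(S)$, and $|\Dc_1(S)|\ge r(S)$. A deletion never splits a run, so $r(T)\le r(S)$ for every $T\in\Dc_1(S)$. The weight of $\Bc(X)$ is thus
\[
\prod_{i=1}^k\ \sum_{T\in\Dc_1(S_i)}\frac1{r(T)}\ \ge\ \prod_{i=1}^k\frac{|\Dc_1(S_i)|}{r(S_i)}\ \ge\ 1.
\]

\emph{3) The weight of the whole space.} This weight is the $k$th power of $\sum_{T\in\Xc^{b-1}}1/r(T)$. A sequence in $\Xc^{b-1}$ with $t$ runs is specified by its first symbol, the $t-1$ places where the symbol changes, and the new symbol at each of them. There are $q\binom{b-2}{t-1}(q-1)^{t-1}$ such sequences. Since $\frac1t\binom{b-2}{t-1}=\frac1{b-1}\binom{b-1}{t}$, the binomial theorem gives
\[
\sum_{T\in\Xc^{b-1}}\frac1{r(T)}
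=\frac{q}{(q-1)(b-1)}\sum_{t=1}^{b-1}\binom{b-1}{t}(q-1)^t
=\frac{q^b-q}{(q-1)(b-1)}.
\]

This proves \eqref{eq:size}. To obtain \eqref{eq:new}, replace $q^b-q$ by $q^b$, take logarithms, and divide by $kb$.
\end{IEEEproof}

\section{Conclusion}

One weighted packing of shortened segments proves the rate bound of \cite{AVG} for all three segmented edit channels, in a stronger and non-asymptotic form.

The two codewords in step 1) produce their common output with the same segment boundaries. Theorem~\ref{thm:main} therefore holds even if the receiver is told those boundaries. In that setting, products of binary Varshamov-Tenengolts codes meet \eqref{eq:new} up to $O(b^{-2})$ for every $k$. Any further improvement of order $1/b$ in the binary bound must consequently use the fact that the boundaries are hidden.

\end{document}
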